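\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\D}{\widehat{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qb}{Q^{\mathrm{br}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On Koszul duality in bordered Khovanov homology}
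\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manion constructed Roberts' bordered Khovanov theory from Khovanov's arc algebra $H^n$, and raised a question about Koszul duality for each of the two theories. We answer both. The linear-quadratic algebra $H^n$ is Koszul over $\Z$. The conjectured duality between Roberts' algebra $\B\Gamma_n$ and its mirror fails for every $n \geq 2$, as does the version for Manion's cover of $\B\Gamma_n$. We then use the ladybug matching to discard some of Roberts' relations. The resulting cover of $\B\Gamma_n$ is Koszul self-dual over $\Z$ for all $n$, and the Type A and Type D structures, their pairing, and their invariance all lift to it.
\end{abstract}

\maketitle

\section{Introduction}

Cut a link diagram along a line which meets it in $2n$ points, giving a left tangle $T_2$ and a right tangle $T_1$. A bordered theory for Khovanov homology recovers the Khovanov complex from invariants of the halves:
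\[
CKh(T_2T_1) \cong \widehat{A}_{T_2} \boxtimes \D_{T_1}.
\]
There is one such theory over Khovanov's arc algebra $H^n$ \cite{Kh}, and another over Roberts' differential bigraded algebra $\B\Gamma_n$ \cite{RD, RA}. In bordered Heegaard Floer homology, Type A and Type D structures are exchanged by a quasi-invertible Type DD bimodule of rank one. Lipshitz, Ozsv\'ath, and Thurston \cite{LOT} call two algebras Koszul dual when they are related by such a bimodule. This paper concerns the corresponding duality in Khovanov homology.

We start from the work of Manion \cite{Man}, whose results we cite by their numbers in the September 2015 arXiv version. He proved that $H^n$ is linear-quadratic. He presented $\B\Gamma_n$ as a quotient of a product algebra $\B \odot m(\B)^!$, which we denote by $\cP_n$, and he built the bordered theory over $\cP_n$. He also constructed rank-one Type DD bimodules for these three algebras. He asked whether the one for $H^n$ is quasi-invertible \cite[Section 4.5]{Man}, and conjectured that at least one of the other two is \cite[Conjecture 5.3.8]{Man}. We know of no previous answer to either question.

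Section~\ref{AlgSec} sets up a criterion for quasi-invertibility. In Section~\ref{HnSec}, we apply it to $H^n$ and its quadratic dual dg algebra $(H^n)^!$:

\begin{theorem}[Theorem~\ref{HnThm}]\label{IntroHn}
For every $n$, the linear-quadratic algebra $H^n$ is Koszul over $\Z$, and Manion's Type DD bimodule over $H^n$ and $(H^n)^!$ is quasi-invertible.
\end{theorem}

Being linear-quadratic is a condition on the first two steps of a resolution, and Theorem~\ref{IntroHn} extends it to all steps. Brundan and Stroppel \cite{BS} proved Koszulity for a different algebra, the quasi-hereditary cover of $H^n$; see \cite{BDDHMS} for presentations of $H^n$ obtained from that cover. Our induction is modeled on the recursion of Brannan and Collins \cite{BC} for the inverse of the Temperley--Lieb Gram matrix.

In Section~\ref{RobertsSec}, we disprove the conjecture. Write $m(A)$ for the mirror of $A$, which is the same dg ring with its idempotents relabeled by reflection in the cutting line.

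\begin{theorem}[Theorem~\ref{FailThm}]\label{IntroFail}
Let $n \geq 2$, and let $A$ be $\B\Gamma_n$ or $\cP_n$, with coefficients in $\Z$ or in any field. No rank-one Type DD bimodule over $A$ and $m(A)$ is quasi-invertible.
\end{theorem}

The obstruction occurs where one surgery splits a circle and a second surgery joins the pieces again. There are four quadratic monomials of this kind, and Roberts identifies them all. The same configuration arises in the Khovanov homotopy type, where Lipshitz and Sarkar \cite{LS} group the four into two pairs by their \emph{ladybug matching}. This matching has two versions, which are mirror images. In Section~\ref{RefinedSec}, we keep only the relations that respect one version, and prove our main result:

\begin{theorem}[Theorem~\ref{QKoszul} and Section~\ref{FullSec}]\label{IntroMain}
For every $n$ there are differential bigraded algebras $\A_n^+$ and $\A_n^-$, free of finite rank over $\Z$, with the same idempotents, generators, bigrading, and formula for the differential as $\B\Gamma_n$, such that:
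\begin{enumerate}
\item $\B\Gamma_n$ is the quotient of $\A_n^{\pm}$ by explicit quadratic relations.
\item $\A_n^{\pm}$ is a Koszul linear-quadratic algebra over $\Z$.
\item Manion's formula defines a quasi-invertible rank-one Type DD bimodule over $\A_n^{\pm}$ and $m(\A_n^{\mp})$.
\item $m(\A_n^{\mp})$ is $\A_n^{\pm}$ with its idempotents relabeled by a half-turn of the plane. Thus $\A_n^{\pm}$ is Koszul self-dual.
\end{enumerate}
\end{theorem}

A half-turn takes the place of the reflection because a reflection exchanges the two ladybug matchings. This change alone would not rescue the conjecture; see Remark~\ref{HalfTurnRem}. For $n=1$ the algebras $\A_1^{\pm}$, $\cP_1$, and $\B\Gamma_1$ coincide, so the conjecture holds exactly when $n=1$.

In Section~\ref{ModuleSec}, we show that the new algebras carry the bordered theory:

\begin{theorem}[Theorem~\ref{ModuleThm}]
Manion's Type A and Type D structures are defined over $\A_n^{\pm}$ and satisfy the pairing formula there. Those of a tangle lift Roberts' structures and are invariant up to homotopy equivalence. Over $\A_n^{\pm}$, the passage from Type A to Type D structures is an equivalence of derived categories.
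\end{theorem}

\section{Some Koszul algebra}\label{AlgSec}

The ground ring is $\Z$ or a field $\F$, and unadorned tensor products are taken over it. The idempotent ring $R$ is a finite product of copies of the ground ring, with minimal idempotents $e_h$. An element of $e_hAe_k$ is said to go from $h$ to $k$. Tensor algebras $T(V)$ are formed over $R$, with products written by juxtaposition. Graded duals are denoted $M^{\vee}$.

\subsection{Koszul algebras over the integers}

Let $Q = \bigoplus_{j \geq 0} Q_j$ be a graded algebra with $Q_0 = R$ and each $Q_j$ finitely generated. Over a field, a graded right module $M$ is \emph{$s$-linear} if it has a projective resolution whose $k$th term is generated in degree $k+s$. Equivalently, $\Tor_k^Q(M,R)$ lies in degree $k+s$ for all $k$. The algebra is \emph{Koszul} if $R$ is $0$-linear. In that case \cite[Section 2]{BGS}:
\begin{itemize}
\item $Q = T(V)/(I)$, with $V = Q_1$ and $I \subset V^2$;
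\item the quadratic dual $Q^! = T(V^{\vee})/(I^{\perp})$ is Koszul;
\item the Koszul complex $Q \otimes_R (Q^!)^{\vee}$ is exact in positive total degree.
\end{itemize}
By the last property, the dimensions of the spaces $e_hQ_je_k$ determine those of the spaces $e_hQ^!_je_k$.

\begin{definition}
Over $\Z$, the algebra $Q$ is \emph{Koszul} if every $Q_j$ is free and $Q \otimes \F$ is Koszul for every field $\F$. A linear-quadratic algebra is Koszul if its associated graded algebra for word length is Koszul.
\end{definition}

The three properties then hold over $\Z$. Indeed, $T(V) \to Q$ is onto because it is onto over every field. The kernel $I$ of $V^2 \to Q_2$ is a direct summand, so $I$ and $I^{\perp}$ commute with base change. In each degree, the dimensions of $T(V)/(I) \otimes \F$ and of $Q^! \otimes \F$ are independent of $\F$. Hence both algebras are free, and the first equals $Q$. Exactness of the Koszul complex follows from universal coefficients.

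We will use the next lemma twice.

\begin{lemma}\label{InductLemma}
Work over a field. Suppose that for each minimal idempotent $p$ of $R$ there are an idempotent $e \in R$ with $ep = p$ and a Koszul graded subalgebra $P \subset eQe$ with $P_0 = eR$, such that $eQ$ is a projective left $P$-module generated in degrees $0$ and $1$. Then $Q$ is Koszul.
\end{lemma}

\begin{proof}
The functor $- \otimes_P eQ$ is exact, and it preserves projectives and the degrees of their generators. So $M = pR \otimes_P eQ$ is a $0$-linear $Q$-module. It lies in degrees $0$ and $1$, with degree zero part $pR$. We obtain an exact sequence $0 \to M_1 \to M \to pR \to 0$ in which $M_1$ is a sum of simple modules in degree $1$. The exact sequence
\[
\Tor_k^Q(M,R) \to \Tor_k^Q(pR,R) \to \Tor_{k-1}^Q(M_1,R)
\]
shows, by induction on $k$ for all $p$ together, that its middle term lies in degree $k$.
\end{proof}

\subsection{Type DD bimodules}

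We write $|x|$ for the homological degree and use the Koszul sign rule, so that $\partial(xy) = (\partial x)y + (-1)^{|x|}x\,\partial y$. The differential $\mu_1$ of \cite{Man, RD, RA} is related to ours by $\partial x = (-1)^{|x|+1}\mu_1(x)$.

Our dg algebras have a nonnegative \emph{weight} grading $A = \bigoplus_w A_{(w)}$, preserved by $\partial$, with $A_{(0)} = R$ and each $A_{(w)}$ finitely generated.

\begin{definition}
A \emph{rank-one Type DD bimodule} over $A$ and $A'$ is an element
\[
\delta \in \bigoplus_{w>0} \bigoplus_{h,k} e_hA_{(w)}e_k \otimes e_hA'_{(w)}e_k
\]
of homological degree one such that $\partial\delta + \delta^2 = 0$ in the dg algebra $A \otimes A'$.
\end{definition}

This is the structure relation of \cite[Section 4.5]{Man} in our conventions. Associated to $\delta$ is the left dg module $K = \bigoplus_h Ae_h \otimes A'e_h$ over $A \otimes A'$, with differential $z \mapsto \partial z - (-1)^{|z|}z\delta$. Put $B = (A')^{op}$, and regard $K = A \otimes_R B$ as an $(A,B)$-bimodule.

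\begin{definition}\label{QInvDef}
We call $\delta$ \emph{quasi-invertible} if there is a dg $(B,A)$-bimodule $L$ such that $K \otimes_B L$ and $L \otimes_A K$ are quasi-isomorphic, as bimodules, to $A$ and $B$ respectively.
\end{definition}

This is the notion of \cite[Section 8]{LOT} written in terms of dg bimodules. The two tensor products are the box tensor products with $\delta$. As in Ozsv\'ath--Szab\'o \cite[Section 2.9]{OS}, the candidate inverse is $L = \Hom_B(K,B)$. When $A$ has finite rank, this complex is the sum of the subcomplexes
\begin{equation}\label{LEqn}
L(h,h') = \bigoplus_k (e_hAe_k)^{\vee} \otimes e_kA'e_{h'}.
\end{equation}
Its differential is the internal one plus a term $f \otimes y \mapsto \pm f(\,\cdot\, v) \otimes v'y$ for each term $v \otimes v'$ of $\delta$. It preserves the sum of the weights of the two factors, both counted positively. The weight zero part of $L$ is $R$.

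\begin{proposition}\label{Criterion}
Let $A$ and $A'$ be free over the ground ring, with $A$ of finite rank. If $L = \Hom_B(K,B)$ is acyclic in positive weights, then $\delta$ is quasi-invertible. The converse holds if the ground ring is a field and $A'$ is finite-dimensional.
\end{proposition}

\begin{proof}
The action of $A$ on $K$ and evaluation give bimodule maps
\[
A \to \Hom_B(K,K) = K \otimes_B L = A \otimes_R L, \qquad L \otimes_R B = L \otimes_A K \to B.
\]
Filter the first by the weight of the left factor $A$, and the second by the weight of the right factor $B$. The first filtration is finite, and the second is finite in each total weight. The associated graded maps are $A \otimes_R (R \to L)$ and $(L \to R) \otimes_R B$. These are quasi-isomorphisms under the hypothesis, hence so are the original maps.

For the converse, filtering by the weight of either factor shows that $K$ is a finite iterated extension of shifted summands of the free module on each side. The tensor products in Definition~\ref{QInvDef} are therefore derived, and $- \otimes_A K$ is a derived equivalence. It sends $A$ to $K$ and $R$ to $B$. Thus
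\[
H^*(L) = \Ext^*_B(K,B) \cong \Ext^*_A(A,R) = R,
\]
and weight zero accounts for all of this homology.
\end{proof}

\begin{remark}
Under the acyclicity hypothesis, each positive weight part of $L$ is contractible. The same filtrations and the perturbation lemma then show that the two maps above are homotopy equivalences on their Type D sides, that is, of left $A$-modules and of right $B$-modules respectively.
\end{remark}

Suppose $V$ has a basis of letters $v$, each going between two minimal idempotents, with $|v| \in \{0,1\}$. Let $V'$ have a basis of letters $v'$ with the same idempotents and with $|v'| = 1-|v|$. Pair quadratic monomials by
\begin{equation}\label{PairingEqn}
\langle v'w', vw \rangle = (-1)^{|v'||w|},
\end{equation}
all other pairings being zero.

\begin{corollary}\label{FilteredCor}
Suppose that $A$ has finite rank, and that $A$ and $A'$ have decreasing multiplicative filtrations, homogeneous and finite in each weight, with $\partial F^p \subset F^{p+1}$ and $\delta \in F^0$. Assume:
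\begin{enumerate}
\item $\gr A = T(V)/(I)$ is Koszul over $\Z$;
\item $\gr A' = T(V')/(I')$, where $I'$ is the annihilator of $I$ under \eqref{PairingEqn};
\item $\gr \delta = \sum_v v \otimes v'$.
\end{enumerate}
Then $\delta$ is quasi-invertible.
\end{corollary}

\begin{proof}
Multiply each monomial $v_1' \cdots v_k'$ by $(-1)^t$, where $t$ counts the pairs $i<j$ with $v_i$ even and $v_j$ odd. This identifies $\gr A'$ additively with $(\gr A)^!$. So both associated graded algebras are free, and $\gr L = (\gr A)^{\vee} \otimes_R \gr A'$.

The differential of $\gr L$ preserves the total numbers of even and odd letters $v$. With these numbers fixed, it is the dual Koszul differential of $\gr A$, up to one overall sign on the terms from even letters and one on the terms from odd letters. Rescaling the letters in one factor removes these signs. Thus $\gr L$, and hence $L$, is acyclic in positive weights.
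\end{proof}

\section{Khovanov's arc algebra as a Koszul algebra}\label{HnSec}

\subsection{The graph of crossingless matchings}

Let $B^n$ be the set of crossingless matchings of $2n$ marked points on $\{0\} \times \R$. For $a,b \in B^n$, let $W(a)b$ be the union of circles obtained by drawing $a$ on the left and $b$ on the right. A \emph{bridge} is an arc in the complement of a matching which joins two of its arcs. Let $G_n$ be the graph on $B^n$ whose edges are the surgeries along bridges. An edge is determined by its endpoints. Put
\[
d(a,b) = n - \#\{\text{circles of } W(a)b\}.
\]
For $1 \leq i < 2n$, inserting a small arc between the points $i$ and $i+1$ identifies $B^{n-1}$ with a subset $B^n_i \subset B^n$. Insertion preserves $d$ and adjacency, and the sets $B^n_i$ cover $B^n$.

\begin{lemma}\label{GateLemma}
Every $b \notin B^n_i$ has a neighbor $\pi(b) \in B^n_i$ with the following property. For all $c \in B^n_i$, the surgery from $W(c)\pi(b)$ to $W(c)b$ merges the small circle through $i$ and $i+1$ with another circle. In particular,
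\[
d(c,b) = d(c,\pi(b)) + 1.
\]
Moreover, $d$ is the path metric of $G_n$.
\end{lemma}

\begin{proof}
Obtain $\pi(b)$ by surgery along a bridge parallel to the segment from $i$ to $i+1$. The reverse bridge has exactly one foot on the new small arc, which proves the first claim.

A surgery changes the number of circles by one, so the path metric is at least $d$. Conversely, given $b$ and $c$, choose $i$ with $c \in B^n_i$. Move from $b$ to $\pi(b)$ if $b \notin B_i^n$, and continue inside $B^n_i$ by induction on $n$. This gives a path of length $d(c,b)$.
\end{proof}

\subsection{Duality for the arc algebra}

A \emph{state} is a triple $h = (a,b,\sigma)$, where $\sigma$ labels each circle of $W(a)b$ by $+$ or $-$. The states form a basis of $H^n$, and we write $1_a$ for the idempotent $(a,a,\text{all }+)$. Multiplication is a composite of saddle maps, given by
\begin{equation}\label{SaddleEqn}
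\begin{aligned}
&\text{merge:} && (+,+) \mapsto (+), \quad (+,-),\ (-,+) \mapsto (-), \quad (-,-) \mapsto 0; \\
&\text{split:} && (+) \mapsto (+,-) + (-,+), \quad (-) \mapsto (-,-).
\end{aligned}
\end{equation}
If $\sigma$ has $\nu$ minus signs, the degree of $h$ is $d(a,b) + 2\nu$. We take this as the weight, and call $d(a,b) + \nu$ the \emph{length} of $h$. Manion's generators $h_{\gamma}$ and $h_{\alpha}$ are exactly the states of length one. Let $V$ be their span.

Let $F^pH^n$ be spanned by the states with $\nu \geq p$. By \eqref{SaddleEqn}, this filtration is multiplicative. The algebra $\overline{H}^n = \gr H^n$ is graded by length, which is the weight minus $\nu$.

\begin{theorem}\label{HnThm}
The algebra $\overline{H}^n$ is Koszul over $\Z$. It is the associated graded algebra of $H^n$ for word length in $V$. The Type DD bimodule $\sum_v v \otimes v^*$ over $H^n$ and $(H^n)^!$ of \cite[Section 4.5]{Man} is quasi-invertible.
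\end{theorem}

\begin{proof}
The algebra $\overline{H}^n$ is free over $\Z$. We prove Koszulity over a field by induction on $n$, the case $n=0$ being trivial. Given $p \in B^n$, choose $i$ with $p \in B^n_i$, and let $e = \sum_{c \in B^n_i} 1_c$. Adding a small circle labeled $+$ identifies $\overline{H}^{n-1}$ with a subalgebra $P \subset e\overline{H}^ne$.

If $b \in B^n_i$, then $e\overline{H}^n1_b$ is the sum of two copies of $P1_b$, according to the label of the small circle. They are generated in lengths $0$ and $1$.

If $b \notin B^n_i$, right multiplication by $(\pi(b),b,\text{all }+)$ is the saddle map of Lemma~\ref{GateLemma}. It absorbs the small circle. It therefore takes the states in $P1_{\pi(b)}$ bijectively to those in $e\overline{H}^n1_b$, preserving $\nu$. So $e\overline{H}^n1_b$ is a copy of $P1_{\pi(b)}$ generated in length $1$. Lemma~\ref{InductLemma} now applies.

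It follows that $\overline{H}^n$ is generated by $V$, and so length is word length. A homogeneous element of $V^2$ vanishes in $\overline{H}^n$ exactly when its image in $H^n$ lies in $V$. Thus the relations of $\overline{H}^n$ are the quadratic parts of the linear-quadratic relations of $H^n$. By definition, $(H^n)^!$ is then the algebra $(\overline{H}^n)^!$, with a differential that preserves weight and raises length by one. Filter $(H^n)^!$ by length minus weight, and apply Corollary~\ref{FilteredCor}.
\end{proof}

\section{Roberts' algebra and its mirror}\label{RobertsSec}

\subsection{Generators and relations}

From now on, $R$ has one idempotent $e_h$ for each state. Let $G$ be the Cartesian product of two copies of $G_n$, with vertices $(a,b)$. A \emph{step} in $G$ is left or right according to the matching it changes. The graph $G$ is bipartite, so a two-step path either \emph{backtracks} or is a geodesic.

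A path $\omega$ of length $N$ determines a cobordism $\Sigma_{\omega} \subset \R^2 \times [0,N]$, with one saddle between each pair of consecutive integer levels. It meets the wall $\{0\} \times \R \times [0,N]$ in the $2n$ vertical segments over the marked points.

The algebra $\B\Gamma_n$ has the following generators, whose span we now denote by $V$.
\begin{itemize}
\item For each step, there is a \emph{bridge generator} $s$ from $h$ to $h'$ whenever $h'$ occurs in the image of $h$ under the saddle map \eqref{SaddleEqn}.
\item For each circle $C$ labeled $+$ in $h$, there are two \emph{dots} $\rho_C$ and $\lambda_C$, going from $h$ to the state in which this label has become $-$. These are Roberts' $\overrightarrow{e}_C$ and $\overleftarrow{e}_C$.
\end{itemize}
The \emph{right} letters are the right bridge generators and the $\rho_C$. They have homological degree $0$, and intrinsic degrees $-\frac12$ and $-1$. The \emph{left} letters are the left bridge generators and the $\lambda_C$. They have homological degree $1$, and intrinsic degrees $\frac12$ and $1$. Give bridge generators weight $1$ and dots weight $2$. The weight of a monomial from $h$ to $h'$ is the difference of the degrees of $h'$ and $h$ in $H^n$. In particular $T(V)$ has finite rank.

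A \emph{word} over $\omega$ is a monomial whose bridge generators lie over the successive steps of $\omega$. A \emph{labeling} of $\omega$ is a word with no dots. The ends of a labeled backtracking pair differ in the label of just one circle.

Here are the relations of \cite[Section 2]{RA}, with the signs of \cite[Section 5]{Man}. Each is imposed between fixed states $h$ and $h'$.
\begin{enumerate}
\item[(R1)] Dots on different circles commute in the graded sense: $x_Cy_{C'} = (-1)^{|x||y|}y_{C'}x_C$.
\item[(R2)] Let $P$ be a component, an annulus or a pair of pants, of the cobordism of one step. Write $s$ for any bridge generator over this step, and $\partial_-P$ and $\partial_+P$ for the incoming and outgoing boundary. The monomials $\rho_Cs$ with $C \subset \partial_-P$ and $s\rho_C$ with $C \subset \partial_+P$ are all equal, and
\[
\sum_{C \subset \partial_-P} \lambda_Cs = (-1)^{|s|} \sum_{C \subset \partial_+P} s\lambda_C.
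\]
\item[(R3)] A labeled backtracking pair of right steps equals the dot $\rho_C$ with the same ends.
\item[(R4)] Let $h$ and $h'$ lie over vertices at distance two. Choose, in any way, one labeling from $h$ to $h'$ of each geodesic between these vertices. If both steps are left, the chosen labelings sum to zero. Otherwise they are equal.
\end{enumerate}
In (R4) there are one, two, or three geodesics. These are Roberts' cases $B_{\pitchfork}$, $B_d$ or $B_o$, and $B_s$, respectively. The differential vanishes on all generators except the $\lambda_C$, and
\begin{equation}\label{DiffEqn}
\partial\lambda_C = -\sum s_1s_2,
\end{equation}
summed over the labeled backtracking pairs of left steps with the same ends as $\lambda_C$.

Manion's algebra $\cP_n$ \cite[Section 5.3]{Man} is a linear-quadratic algebra with the same generators and differential. We need only the following facts about it. Relations (R1)--(R3) hold in $\cP_n$, and so does (R4) when there is a right step. For two left steps, the sum of all labeled geodesics from $h$ to $h'$ is zero.

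For a generator $v$ of any of our algebras $A$, let $v' \in m(A)$ be the generator obtained by reflecting $v$ in the cutting line. It has the same idempotents as $v$, and $|v'| = 1-|v|$. Manion's Type DD bimodule \cite[Proposition 5.3.5]{Man} is
\begin{equation}\label{DeltaEqn}
\delta = \sum_v v \otimes v'.
\end{equation}

\subsection{Failure of duality}

\begin{theorem}\label{FailThm}
Let $n \geq 2$, and let $A$ be $\B\Gamma_n$ or $\cP_n$, over $\Z$ or a field. No rank-one Type DD bimodule over $A$ and $m(A)$ is quasi-invertible.
\end{theorem}

\begin{proof}
Tensoring with $\mathbb{Q}$ preserves quasi-invertibility, so we may work over a field. Choose adjacent matchings $a$ and $b$. Each of $W(a)b$ and $W(b)a$ has one circle through four marked points. Let $h = (a,b,\text{all }+)$. Let $h'$ be the state on $(b,a)$ whose only minus sign is on this circle.

A monomial from $h$ to $h'$ has weight two and changes both matchings. It therefore splits the circle on one side and merges the pieces on the other. There are four such monomials, two through $(a,a)$ and two through $(b,b)$. Relation (R4) makes them all equal, so $\dim e_hAe_{h'} \leq 1$. Interchanging $a$ and $b$ gives $\dim e_h m(A) e_{h'} \leq 1$.

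Now consider the complex $L(h,h')$ of \eqref{LEqn}. The summands $k = h'$ and $k=h$ have dimension at most one, and lie in degrees $-1$ and $1$. Each of the four intermediate states contributes one dimension in degree $0$, since there are no relations of weight one. Hence $\dim H^0(L(h,h')) \geq 2$ for any $\delta$. Apply Proposition~\ref{Criterion}.
\end{proof}

\begin{remark}\label{HalfTurnRem}
The proof is unchanged if the idempotents of the second algebra are relabeled by a half-turn. A half-turn also exchanges left and right, and it carries $(h,h')$ to a pair of the same kind.
\end{remark}

\section{A self-dual cover of Roberts' algebra}\label{RefinedSec}

We first define the algebras $\A_n^{\pm}$ and show that their quadratic parts are dual. We prove that these are Koszul in two stages, first without dots and then with them. Finally we restore the linear terms and the differential.

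\subsection{Labelings and the ladybug matching}

The Reeb graph of $\Sigma_{\omega}$ is obtained by collapsing each component of each level to a point. It has a trivalent vertex for each saddle and a leaf for each boundary circle. Its first Betti number on each component is the genus. Given a word over $\omega$, a \emph{source} is a dot, an incoming boundary circle labeled $-$, or an outgoing boundary circle labeled $+$.

\begin{lemma}\label{LabelLemma}
Fix a path $\omega$, the two end states, and the kinds, positions, and order of the dots. Words with these data exist exactly when each component of $\Sigma_{\omega}$ has either genus zero and one source, or genus one and no source. They correspond bijectively to the choices of a direction on the Reeb cycle of each genus one component.
\end{lemma}

\begin{proof}
Mark the dots as bivalent vertices of the Reeb graph. Direct each edge labeled $-$ upward, toward the end of the path, and each edge labeled $+$ downward. By \eqref{SaddleEqn}, the labels form a word exactly when sources have no inward edge and every other vertex has exactly one. Counting edges shows that a component of genus $g$ has $1-g$ sources. In a tree, the edges must point away from the source. In a graph with one cycle, they must run around the cycle and point away from it elsewhere.
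\end{proof}

We next describe a form of the ladybug matching of \cite{LS} by linking numbers. The ideas of defining it from an embedded cobordism, and of using vertical arcs to exclude monodromy, are due to Lawson, Lipshitz, and Sarkar \cite[Sections 2.11 and 3.1]{LLS}. We prove the properties we need directly.

Let $\Sigma$ be a genus one component of $\Sigma_{\omega}$, and let $\overline{H}_1(\Sigma) \cong \Z^2$ be the quotient of $H_1(\Sigma)$ by the boundary classes. A boundary circle bounds a disk in its level, so it links no interior curve. Hence the linking number of a curve with its normal push-off defines a quadratic form $q$ on $\overline{H}_1(\Sigma)$.

\begin{lemma}\label{LinkLemma}
For each $\eps = \pm1$, exactly two classes $z, -z \in \overline{H}_1(\Sigma)$ satisfy $q = \eps$. They project to the two directions of the Reeb cycle.
\end{lemma}

\begin{proof}
Choose an integer level meeting the cycle. Among its circles lying on the cycle, let $\alpha$ be innermost. Let $\beta \subset \Sigma$ be a simple closed curve lifting the cycle. It meets this level once on each of those circles and nowhere else. Then $\alpha,\beta$ is a basis of $\overline{H}_1(\Sigma)$, and $q(\alpha) = 0$.

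The interior of the planar disk bounded by $\alpha$ misses $\beta$. So the two push-offs of $\alpha$ have linking numbers $0$ and $\pm1$ with $\beta$, and
\[
q(x\alpha + y\beta) = y\,(\pm x + y\,q(\beta)).
\]
The equation $q = \eps$ forces $y = \pm1$, and each value of $y$ determines $x$.
\end{proof}

\begin{lemma}\label{IsotopyLemma}
Let $\omega$ and $\omega'$ be geodesics with the same ends. Then $\Sigma_{\omega}$ and $\Sigma_{\omega'}$ are isotopic relative to the top and bottom planes and the wall. The induced map on $H_1$ is independent of the isotopy.
\end{lemma}

\begin{proof}
Suppose the right matching goes from $b$ to $b'$. The right half of $\Sigma_{\omega}$ has Euler characteristic $n - d(b,b')$. Its boundary is a copy of $W(b)b'$, which has $n-d(b,b')$ components. It has no closed components, so it is a union of disks. The same is true on the left.

Two systems of disjoint properly embedded disks in a $3$-ball with the same boundary are isotopic relative to the boundary. This gives the isotopy. The union of $\partial\Sigma_{\omega}$ with the vertical segments is a graph whose complement in $\Sigma_\omega$ consists of open disks. This graph carries $H_1$, and the isotopy fixes it.
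\end{proof}

Fix $\eps = \pm$. By Lemmas~\ref{LabelLemma} and~\ref{LinkLemma}, a labeling selects a class with $q = \eps$ on each genus one component.

\begin{definition}
Two labeled geodesics with the same end states are \emph{matched}, written $x \sim_{\eps} \tilde{x}$, if their selected classes correspond under Lemma~\ref{IsotopyLemma}.
\end{definition}

We place the marked points symmetrically about the horizontal axis.

\begin{lemma}\label{MatchLemma}
The relation $\sim_{\eps}$ has the following properties.
\begin{enumerate}
\item It is an equivalence relation. Each class contains exactly one labeling of each geodesic with the given ends.
\item If $x \sim_{\eps} \tilde{x}$ and $y \sim_{\eps} \tilde{y}$, and $xy$ is a labeled geodesic, then $xy \sim_{\eps} \tilde{x}\tilde{y}$.
\item Reflection in either coordinate axis exchanges $\sim_+$ and $\sim_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
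Part (1) follows from the three preceding lemmas, since isotopy preserves $q$. Part (3) holds because reflection negates linking numbers.

For (2), stack the isotopies for the two halves, and consider a genus one component $\Sigma$ of the composite. The isotopy takes the class selected by $xy$ to the class selected by $\tilde{x}\tilde{y}$, up to sign. Suppose some circle $C$ of the middle level is nonseparating in $\Sigma$. The direction in which a selected class crosses $C$ is given by the label of $C$. The two labels agree, so the sign is positive. If there is no such circle, the Reeb cycle lies in a genus one component of one half. Its inclusion in $\Sigma$ is an isomorphism on $\overline{H}_1$ preserving $q$, and the sign is positive by hypothesis.
\end{proof}

\subsection{The algebra and its quadratic part}

\begin{definition}
The algebra $\A_n^{\eps}$ is the quotient of $T(V)$ by (R1)--(R3) and by
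\begin{enumerate}
\item[(R4$^{\eps}$)] those instances of (R4) in which the chosen labelings form a $\sim_{\eps}$-class.
\end{enumerate}
The quadratic algebra $Q = Q^{\eps} = T(V)/(I)$ has the same relations, except that (R3) is replaced by
\begin{enumerate}
\item[(R3$^0$)] every labeled backtracking pair of right steps is zero.
\end{enumerate}
\end{definition}

By Lemma~\ref{MatchLemma}(3), we have $m(Q^{-\eps}) = T(V')/(I')$, where $I'$ is obtained from the description of $I$ by exchanging the roles of left and right letters and keeping the matching $\sim_{\eps}$.

Partition the quadratic monomials into \emph{blocks}. A block is one of the following: the two monomials in an instance of (R1); the monomials with one kind of dot in an instance of (R2); a single labeled backtracking pair; or a $\sim_{\eps}$-class. Both $I$ and $I'$ are direct sums over blocks.

\begin{lemma}\label{DualLemma}
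On each block, $I$ and $I'$ are each other's annihilators under \eqref{PairingEqn}.
\end{lemma}

\begin{proof}
On a right backtracking block, $I$ is everything and $I'$ is zero. On any other block with only right letters, $I$ is spanned by the differences of monomials and $I'$ by their sum. The pairing has no signs on these blocks. For blocks with only left letters, the roles are reversed.

On a block with letters from both sides, let $S$ be the sum of the monomials beginning with a left letter minus the sum of those beginning with a right letter. By \eqref{PairingEqn}, pairing with $S$ gives the sum of the coefficients. One of $I$ and $I'$ is spanned by $S$, and the other by the differences of monomials. For (R2) this is read off from the relation. For (R1) and (R4$^{\eps}$) the block has two elements and the two descriptions coincide.
\end{proof}

\subsection{The algebra without dots}

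The algebra $Q$ is graded by the number of bridge generators and by the number of dots. Let $\Qb$ be its part with no dots. Write $V_l$ and $V_r$ for the spans of the left and right bridge generators.

\begin{proposition}\label{BridgeProp}
The algebra $\Qb$ is Koszul over $\Z$.
\end{proposition}

\begin{proof}
Let $\cR$ be the free abelian group on the $\sim_{\eps}$-classes of labeled geodesics with only right steps, graded by length. Define the product to be the concatenation when this is a labeled geodesic, and zero otherwise. By Lemma~\ref{MatchLemma}(2), this is a well-defined algebra.

We first show that $\cR$ is Koszul over any field. Let $S \subset B^n$ be the image of $B^j$ under a sequence of insertions of small arcs. Let $e_S$ be the sum of the idempotents whose right matching is in $S$. We prove that $\cR_S = e_S\cR e_S$ is Koszul by induction on $j$. For $j=0$ it is semisimple.

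Let $j>0$, and take a state with right matching in $S$. Choose a subset $S' \subset S$ containing this matching and corresponding to some $B^j_i$. Let $f$ be a state with right matching $b \in S \setminus S'$. By Lemma~\ref{GateLemma}, every $c \in S'$ is joined to $b$ by a geodesic whose last step is $\pi(b) \to b$. Each class has a unique representative on this geodesic. Therefore right multiplication gives an isomorphism
\[
\bigoplus_{s : g \to f} \cR_{S'}e_g \longrightarrow e_{S'}\cR e_f,
\]
where $s$ runs over the bridge generators above $\pi(b) \to b$ which end at $f$. If instead $b \in S'$, then $e_{S'}\cR e_f = \cR_{S'}e_f$. Lemma~\ref{InductLemma} completes the induction.

It follows that $\cR = T(V_r)/(I_r)$, where $I_r$ is spanned by the backtracking pairs and the differences of matched pairs. Left steps give a Koszul algebra $\cL = T(V_l)/(I_l)$ in the same way. Declare monomials to be orthonormal. The relations of $\Qb$ are then $I_r$, $I_l^{\perp}$, and the mixed relations, which give a bijection from the monomials of $V_rV_l$ to those of $V_lV_r$.

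Applying this bijection twice maps the monomials of $V_rV_rV_l$ bijectively to those of $V_lV_rV_r$. It preserves backtracking of the two right steps, and it sends every labeled geodesic to a matched one. By Lemma~\ref{MatchLemma}(1) and (2), two geodesic monomials in either space are matched exactly when their left letters agree and their right pairs are matched. Thus $I_rV_l$ maps onto $V_lI_r$. In the same way $V_rI_l$ maps onto $I_lV_r$. Taking orthogonal complements, $V_rI_l^{\perp}$ maps onto $I_l^{\perp}V_r$.

The rest is the usual argument for twisted tensor products (compare \cite{JLS}). The rewriting rule $V_rV_l \to V_lV_r$ has no overlaps, so the quotient of $T(V_l \oplus V_r)$ by the mixed relations is $T(V_l) \otimes_R T(V_r)$. By the previous paragraph, $(I_l^{\perp}) \otimes_R T(V_r) + T(V_l) \otimes_R (I_r)$ is a two-sided ideal of it. Hence
\[
\Qb \cong \cL^! \otimes_R \cR.
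\]
In particular $\Qb$ is free over $\Z$. Over a field it is a projective left $\cL^!$-module. Since $\cL^!$ is Koszul, the quotient algebra $\cR = R \otimes_{\cL^!} \Qb$ is a $0$-linear $\Qb$-module. So the $k$th term of a linear resolution of $R$ over $\cR$ is $k$-linear over $\Qb$. The hyper-Tor spectral sequence of this resolution shows that $R$ is $0$-linear over $\Qb$.
\end{proof}

\subsection{Adding the dots}

Let $D \subset Q$ be the part with no bridge generators. At each vertex of $G$ it is a graded tensor product, over the circles $C$, of the path algebras of the quivers with two arrows $\rho_C, \lambda_C : + \to -$.

For a path $\omega$, let $X(\omega)$ be the span of the words over $\omega$ modulo (R1) and (R2). It is a $D$-bimodule, and $X(\omega\omega') = X(\omega) \otimes_D X(\omega')$. We will describe it using the homology of $\Sigma_{\omega}$. Orient the circles of each level as the boundary of the black region of the checkerboard coloring whose unbounded region is white.

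For a component $\Sigma$ of $\Sigma_{\omega}$, define a bimodule $Z(\Sigma)$ over the dots on its incoming and outgoing circles as follows.
\begin{itemize}
\item In genus zero, $Z(\Sigma) = \bigoplus_{C \subset \partial\Sigma} \Z g_C \oplus H_0(\Sigma) \oplus H_1(\Sigma)$. The element $g_C$ has dot degree zero, and its boundary labels make $C$ the only source. The groups $H_i(\Sigma)$ have dot degree one and homological degree $i$, and their boundary labels give no source. Multiplication by $\rho_C$ or $\lambda_C$, on the side where $C$ lies, sends $g_C$ to $[\mathrm{pt}]$ or $[C]$ respectively. All other products with dots are zero.
\item In genus one, $Z(\Sigma) = \Z$, in dot degree zero, with no source on the boundary.
\item In higher genus, $Z(\Sigma) = 0$.
\end{itemize}
Let $Z(\omega)$ be the graded tensor product of the $Z(\Sigma)$, ordered by their first marked points. Let $Y(\omega)$ be the free abelian group on the choices of directions in Lemma~\ref{LabelLemma}, with homological degree the number of left steps of $\omega$.

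\begin{lemma}\label{DotLemma}
\begin{enumerate}
\item There is an isomorphism of bimodules $X(\omega) \cong Y(\omega) \otimes Z(\omega)$.
\item Over a field, $Z(\omega)$ has a projective $D$-bimodule resolution whose $j$th term is generated in dot degree $j$.
\item Over a field, $\Tor_j^D(X(\omega),X(\omega')) = 0$ for $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Send a word to its choice of directions, tensored with one factor for each genus zero component. The factor is $g_C$, $[\mathrm{pt}]$, or $[C]$, according as the source is a boundary circle $C$, a dot $\rho_C$, or a dot $\lambda_C$. Include the sign of the permutation of odd letters which moves the $\lambda$'s to the end, in the order of their components.

By Lemma~\ref{LabelLemma}, a word is determined up to (R1) by its directions and by the kinds and positions of its sources. Relation (R2) then acts on one component at a time. It identifies all positions of a dot $\rho$. For a dot $\lambda$, once the sign is included, it says that the incoming and outgoing boundaries of each annulus or pair of pants are equal. For a surface of genus zero these relations present $H_1(\Sigma)$, by Mayer--Vietoris. So the map is an isomorphism.

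(2) It suffices to treat one component. The indecomposable projective bimodule at the idempotent with no source is one-dimensional. This settles genus one. In genus zero, $Z(\Sigma)$ is generated by the $g_C$, since the boundary circles span $H_1(\Sigma)$. The projective bimodule on $g_C$ has a basis consisting of $g_C$ and its two multiples by dots on $C$. The kernel of the resulting cover lies in dot degree one, at the idempotent with no source. It is therefore projective.

(3) The path algebra $E$ of the two-arrow quiver has the bimodule resolution
\[
0 \to E \otimes_{E_0} \langle \rho, \lambda \rangle \otimes_{E_0} E \to E \otimes_{E_0} E \to E \to 0.
\]
Take the tensor product of these over the circles of the middle level. We find that $\Tor$ is computed by a complex whose degree $j$ part is spanned by a word over $\omega$, then $j$ dots on distinct middle circles, then a word over $\omega'$. By (1) and the K\"unneth formula, we may treat each component $\Sigma$ of $\Sigma_{\omega\omega'}$ separately.

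By Lemma~\ref{LabelLemma}, a term with $j>0$ occurs only if $j=1$, the genus of $\Sigma$ is zero, and $\partial\Sigma$ has no source. In that case the complex is, up to signs on the summands, the Mayer--Vietoris map
\[
H_*(\Sigma^- \cap \Sigma^+) \longrightarrow H_*(\Sigma^-) \oplus H_*(\Sigma^+)
\]
for the two halves of $\Sigma$. It is injective on $H_1$ because $H_2(\Sigma) = 0$. It is injective on $H_0$ because the components of the halves are glued along a tree.
\end{proof}

\begin{theorem}\label{QKoszul}
The algebra $Q$ is Koszul over $\Z$.
\end{theorem}

\begin{proof}
Partition the paths in $G$ into classes, allowing any two-step geodesic subpath to be replaced by another with the same ends. Let $\Omega$ be a class of paths of length $N$. By Lemma~\ref{IsotopyLemma}, the genera of the components and their boundary circles are the same for all $\omega \in \Omega$. So $Z(\omega)$ is a bimodule $Z_{\Omega}$ depending only on $\Omega$. Discard the classes with $Z_{\Omega} = 0$, and put $Y_{\Omega} = \bigoplus_{\omega \in \Omega} Y(\omega)$.

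For $0<i<N$, the relations (R3$^0$) and (R4$^{\eps}$) at steps $i$ and $i+1$ span a subgroup of $Y_{\Omega} \otimes Z_{\Omega}$. We claim that it has the form $J_i \otimes Z_{\Omega}$. Indeed, replace two consecutive bridge generators in a word by a matched pair. The sign in Lemma~\ref{DotLemma}(1) is unchanged. The element of $Z_{\Omega}$ is also unchanged, since the isotopy is supported away from the dots. The matching is defined component by component, and genus one components have no dots and fixed boundary labels. So the directions change by a bijection $Y(\omega) \to Y(\omega')$ which is independent of the element of $Z_{\Omega}$. Finally, $Z_{\Omega}$ is spanned by elements with all dots on the boundary, and the relations apply to the corresponding words. This proves the claim. We do not need the bijections to be independent of the sequence of replacements.

It follows that
\begin{equation}\label{QDecomp}
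Q = \bigoplus_{\Omega} \Big( Y_{\Omega} \big/ \sum_i J_i \Big) \otimes Z_{\Omega}.
\end{equation}
Let $Q_+$ be the ideal generated by the bridge generators. Consider the bar complex relative to $D$, with $k$th term $Q_+^{\otimes_D k}$ and differential given by multiplying adjacent factors. By right exactness of tensor products, it equals $\bigoplus_{\Omega} C^{\Omega} \otimes Z_{\Omega}$, where
\[
C^{\Omega}_k = \bigoplus_{\substack{S \subset \{1,\ldots,N-1\} \\ |S| = k-1}} Y_{\Omega} \big/ \sum_{i \notin S} J_i.
\]
For $N=0$, we take $C^{\Omega} = \Z$ in degree zero. In dot degree zero we obtain the ordinary bar complex of $\Qb$. The dot degree zero part of $Z_{\Omega}$ is free and nonzero. Proposition~\ref{BridgeProp} therefore gives two conclusions: each $Y_{\Omega}/\sum_i J_i$ is free, so $Q$ is free; and over any field, $C^{\Omega}$ has homology only in degree $N$.

Now work over a field. Since $Q = D \oplus Q_+$, the two-sided bar complex with terms
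\[
Q \otimes_D Q_+^{\otimes_D k} \otimes_D Q
\]
is a resolution of $Q$. By \eqref{QDecomp}, both $Q$ and $Q_+$ are summands of sums of shifts of the bimodules $X(\omega)$. This class of bimodules is closed under $\otimes_D$, and has no higher $\Tor$ by Lemma~\ref{DotLemma}(3). So the displayed tensor products are derived. Applying $R \otimes^{\mathbf{L}}_Q - \otimes^{\mathbf{L}}_Q R$ yields a spectral sequence
\[
E^1_{k,j} = \bigoplus_{\Omega} C^{\Omega}_k \otimes H_j\big(R \otimes^{\mathbf{L}}_D Z_{\Omega} \otimes^{\mathbf{L}}_D R\big) \Longrightarrow \Tor^Q_{k+j}(R,R).
\]
The two outer faces of the bar differential induce zero on $E^1$. This is because they preserve the total number of bridge generators while lowering the number in the middle factors. So $d^1$ is the differential of $C^{\Omega}$. By the previous paragraph and Lemma~\ref{DotLemma}(2), every class in $E^2_{k,j}$ has $k$ bridge generators and $j$ dots. Thus $\Tor^Q_t(R,R)$ lies in word length $t$.
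\end{proof}

\subsection{The full algebra}\label{FullSec}

\begin{proposition}\label{DiffProp}
Formula \eqref{DiffEqn} defines a differential on $\A_n^{\eps}$. The identity on generators gives a surjection of differential bigraded algebras $\A_n^{\eps} \to \B\Gamma_n$. Its kernel is generated by the differences $x - \bar{x}$ of two labelings, with the same end states, of a two-step geodesic which is not the only geodesic between its ends.
\end{proposition}

\begin{proof}
Let $\theta_l$, $\theta_r$, and $\Lambda$ be the sums of all left bridge generators, all right bridge generators, and all dots $\lambda$, respectively. For a marked point $p$, let $x_p$ be the sum of all dots $\rho_C$ with $p \in C$. By (R4$^{\eps}$), the geodesic terms of $\theta_l^2$ cancel in $\A_n^{\eps}$, so $\partial\Lambda = -\theta_l^2$ there. Also $\theta_l$ commutes with $\theta_r$ by (R4$^{\eps}$), and with $x_p$ by (R2).

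The defining relations which involve a dot $\lambda$ are the components $e_h(\,\cdot\,)e_{h'}$ of
\[
\Lambda^2, \qquad \Lambda\theta_l + \theta_l\Lambda, \qquad \Lambda\theta_r - \theta_r\Lambda, \qquad \Lambda x_p - x_p\Lambda.
\]
Their differentials are the commutators with $\theta_l^2$ of $\Lambda$, $\theta_l$, $\theta_r$, and $x_p$. All of these vanish in $\A_n^{\eps}$. The other relations have zero differential, and $\partial^2 = 0$ on generators.

Every instance of (R4) is obtained from an instance of (R4$^{\eps}$) by changing some labelings. When there is only one geodesic, the two sets of relations agree. When there are several, (R4) implies $x = \bar{x}$. This identifies the kernel.
\end{proof}

Let $F^p\A_n^{\eps}$ be spanned by the monomials in which the number of $\rho$'s minus the number of $\lambda$'s is at least $p$. Then $\partial F^p \subset F^{p+1}$.

\begin{proposition}\label{PBWProp}
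The associated graded algebra of $\A_n^{\eps}$, both for $F$ and for word length, is $Q^{\eps}$. In particular, $\A_n^{\eps}$ is free and Koszul over $\Z$.
\end{proposition}

\begin{proof}
Define $\varphi : V^2 \to V$ by sending each right backtracking pair to the dot given by (R3), and every other monomial to zero. The relations of $\A_n^{\eps}$ are then $t - \varphi(t)$ for $t \in I$.

We use the PBW theorem of Braverman--Gaitsgory \cite{BrG} and Polishchuk--Positselski \cite{PP}, in the form proved by Berger and Ginzburg \cite[Theorem 3.4 and Proposition 3.5]{BeG}. It applies when $T(V)/(I)$ is Koszul over a semisimple ring. Its hypothesis is that, for every $x \in IV \cap VI$, the element
\[
y = (\varphi \otimes \id - \id \otimes \varphi)(x)
\]
lies in $I$ and satisfies $\varphi(y) = 0$. Its conclusion is that the quotient by the relations $t - \varphi(t)$ has associated graded algebra $T(V)/(I)$ for word length. We verify the hypothesis over $\mathbb{Q}$.

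Every monomial of $y$ contains a dot, so $\varphi(y) = 0$. The space $I$ is graded by the numbers of letters of each of the four kinds. We may therefore assume that $x$ goes from $h$ to $h'$, and that each of its monomials consists, in some order, of two right bridge generators and one letter of a fixed kind.

Suppose this kind is not $\lambda$, and let $\chi$ be the sum of the coefficients. Each defining relation $t - \varphi(t)$ among these letters is a difference of two monomials. Since $x \in IV \cap VI$, we obtain
\begin{equation}\label{ChiEqn}
\chi((\varphi \otimes \id)x) = \chi(x) = \chi((\id \otimes \varphi)x).
\end{equation}
So $\chi(y) = 0$. The monomials from $h$ to $h'$ with one $\rho$ and one further letter of the fixed kind form a single block. On this block $I = \ker\chi$. Thus $y \in I$.

Suppose the kind is $\lambda$. For a marked point $p$, let $\chi_p$ be the sum of the coefficients of those monomials whose $\lambda$ lies on a circle through $p$. This functional kills multiples of the relation $\sum \lambda_Cs - \sum s\lambda_C$ for a right step, because $p \in \partial_-P$ exactly when $p \in \partial_+P$. It also kills the product of a dot $\lambda$ with a relation from (R3) or a right relation from (R4$^{\eps}$). So \eqref{ChiEqn} holds for $\chi_p$, and $\chi_p(y) = 0$ for all $p$. The element $y$ is supported on two blocks
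\[
\{\rho_C\lambda_{C'},\ \lambda_{C'}\rho_C\} \quad \text{and} \quad \{\rho_{C'}\lambda_C,\ \lambda_C\rho_{C'}\}.
\]
Taking $p \in C'$ and then $p \in C$ shows that $y \in I$.

By Theorem~\ref{QKoszul} and the PBW theorem, $\A_n^{\eps}$ and $Q$ have the same rank. For either filtration there is a natural surjection $Q \to \gr\A_n^{\eps}$ over $\Z$. Since $Q$ is free of finite rank, it is an isomorphism.
\end{proof}

\begin{theorem}\label{MainThm}
The element $\delta = \sum_v v \otimes v'$ is a quasi-invertible rank-one Type DD bimodule over $\A_n^{\eps}$ and $m(\A_n^{-\eps})$. It lifts Manion's bimodule \eqref{DeltaEqn} for $\B\Gamma_n$. The algebra $m(\A_n^{-\eps})$ is isomorphic to $\A_n^{\eps}$ with its idempotents relabeled by a half-turn.
\end{theorem}

\begin{proof}
Split $\delta^2 = \sum (-1)^{|v'||w|} vw \otimes v'w'$ into blocks. Each block contributes the canonical element of the pairing \eqref{PairingEqn}. By Lemma~\ref{DualLemma}, this lies in $I \otimes (V')^2 + V^2 \otimes I'$. On every block other than a backtracking pair, $I$ and $I'$ vanish in the two algebras, so the contribution is zero.

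The right backtracking pairs with the same ends as a given dot $\rho_C$ contribute
\[
\rho_C \otimes \sum s_1's_2' = -\rho_C \otimes \partial(\rho_C'),
\]
by (R3) in the first algebra and \eqref{DiffEqn} in the second. Likewise the left backtracking pairs contribute $-\partial\lambda_C \otimes \lambda_C'$. Together these give $-\partial\delta$. Hence $\partial\delta + \delta^2 = 0$.

Give both algebras the filtration $F$. Reflection exchanges $\rho$ and $\lambda$, so $\delta \in F^0$. Proposition~\ref{PBWProp}, Theorem~\ref{QKoszul}, and Lemma~\ref{DualLemma} verify the remaining hypotheses of Corollary~\ref{FilteredCor}. Thus $\delta$ is quasi-invertible.

By Lemma~\ref{MatchLemma}(3), reflection in the horizontal axis is an isomorphism of differential bigraded rings $\A_n^{-\eps} \cong \A_n^{\eps}$. Its composite with reflection in the cutting line is the half-turn.
\end{proof}

\section{Type A and Type D structures}\label{ModuleSec}

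\subsection{Lifting the modules}

Let $M = \bigoplus_i x_iH^n$ be a finite complex of projective graded right $H^n$-modules. Manion's condition $C_{module}$ says that the matrix entries of its differential are integer combinations of idempotents and of the generators $h_{\gamma}$ and $h_{\alpha}$. Khovanov's tangle complexes $[T]^{Kh}$ satisfy it. For such $M$, Manion constructs a dg $\cP_n$-module $\widehat{A}(M)$, free over $\Z$ on the elements $x_i \cdot h$ \cite[Section 6.2]{Man}. He shows that it descends to $\B\Gamma_n$ when $M$ comes from a tangle. We need this in general.

\begin{lemma}\label{DescendLemma}
For every $M$ satisfying $C_{module}$, the relations \textup{(R1)--(R4)} hold on $\widehat{A}(M)$. Hence $\widehat{A}(M)$ is a dg module over $\B\Gamma_n$ and over $\A_n^{\pm}$.
\end{lemma}

\begin{proof}
Only (R4) for two left steps needs checking. By \cite[Definition 6.2.1]{Man}, a left bridge generator from $h$ to $k$ acts by $x_i \cdot h \mapsto \sum_j c_{ij}\, x_j \cdot k$, where the integers $c_{ij}$ depend only on the underlying step. So two labelings of the same path, with the same end states, act in the same way.

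Each geodesic in (R4) has the same number of labelings, either one or two. The sum of all of them is zero in $\cP_n$, and it acts as once or twice the relation in question. Since $\widehat{A}(M)$ is torsion-free, the relation acts as zero.
\end{proof}

Let $K^{\eps}$ be the Type DD bimodule of Theorem~\ref{MainThm}. For a complex $N$ of left modules satisfying $C_{module}$, let $m(N)$ be the mirror complex of right modules. Following \cite[Definition 6.3.7]{Man}, set
\[
\D(N) = m\big(\widehat{A}(m(N)) \boxtimes K^{-\eps}\big).
\]
The box tensor product is a Type D structure over $m(\A_n^{\eps})$ by \cite[Proposition 6.3.5]{Man}, which applies to any rank-one Type DD bimodule. So $\D(N)$ is a Type D structure over $\A_n^{\eps}$.

\subsection{Pairing, invariance, and duality}

\begin{theorem}\label{ModuleThm}
Let $M$ and $N$ be complexes of projective right and left $H^n$-modules satisfying $C_{module}$.
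\begin{enumerate}
\item Up to reversing the intrinsic grading, $\widehat{A}(M) \boxtimes_{\A_n^{\eps}} \D(N) \cong M \otimes_{H^n} N$.
\item For tangle diagrams, $\widehat{A}([T_2]^{Kh})$ and $\D([T_1]^{Kh})$ descend to Roberts' structures. Their homotopy types over $\A_n^{\eps}$ are invariant under Reidemeister moves.
\item Tensoring with $K^{-\eps}$ is an equivalence of derived categories. In particular, $\D(N)$ determines $\widehat{A}(m(N))$ up to quasi-isomorphism over $\A_n^{-\eps}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bimodule $K^{-\eps}$ and the actions of the generators are given by Manion's formulas. So the structure map of $\D(N)$ is given by his formula \cite[Proposition 6.3.9]{Man}, whose algebra outputs are idempotents and generators. The complex in (1) is therefore the one which he identifies with $M \otimes_{H^n} N$ in \cite[Proposition 6.4.1]{Man}. For the same reason, his comparisons with Roberts' structures \cite[Propositions 6.2.7 and 6.3.10]{Man} give the first assertion of (2).

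By \cite[Corollary 6.5.20 and Proposition 6.5.21]{Man}, a Reidemeister move induces a composite of $A_{\infty}$ homotopy equivalences of Type A structures over $\B\Gamma_n$. In each of these, the two morphisms have at most two components, one of them is strict, and the homotopies have only a first component. Pull them back along $\A_n^{\pm} \to \B\Gamma_n$. This proves invariance of the Type A structure. By \cite[Corollary 6.6.8]{Man}, equivalences of this form remain homotopy equivalences after box tensor product with any rank-one Type DD bimodule. Applying this to $K^{-\eps}$ and taking mirrors proves invariance of the Type D structure.

Part (3) follows from Theorem~\ref{MainThm}. Both algebras are free of finite rank, so the tensor products in Definition~\ref{QInvDef} are derived, as in the proof of Proposition~\ref{Criterion}.
\end{proof}

\end{document}
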